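\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Ht}{\widehat{H}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title{The realization problem for periodic maps of $4$-manifolds\\ with fixed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
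Let $M$ be a closed, simply connected topological $4$-manifold, and let $g$ be a mapping class with $g^p=1$ for an odd prime $p$. Edmonds and Ewing determined when $g$ is represented by a locally linear periodic map with prescribed isolated fixed points. Edmonds asked for an analogue that allows fixed surfaces. We prove one, for any number of surfaces of any genus. If the classes of the surfaces are part of a basis of $H_2(M;\Z)$, the only obstructions come from Smith theory, the $G$-signature theorem, Reidemeister torsion and the Kervaire--Milnor congruence. Other fixed sets satisfying these conditions are realized after stabilization. The signature and torsion obstructions disappear if one isolated fixed point need not be locally linear. We also show that, for smooth $M$, all finite groups of mapping classes lift to groups of homeomorphisms if and only if $b_2(M)\le 2$.
\end{abstract}

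\section{Introduction}

Throughout, $M$ is a closed, oriented, simply connected topological $4$-manifold and $L=H_2(M;\Z)$. By theorems of Freedman and Quinn (\cite{freedman,quinn}; see also \cite{gghkp}), the group $\Mod(M):=\pi_0(\Homeo^+(M))$ is the isometry group of the intersection form on $L$. The \emph{Nielsen realization problem} is to decide which finite subgroups of $\Mod(M)$ lift to $\Homeo^+(M)$. For groups of prime order one can ask for more: is a given isometry induced by a periodic map with a given fixed set?

Edmonds--Ewing (\cite{ee}) answered this in 1992 for locally linear maps with isolated fixed points. Many isometries admit no such map, since a cyclotomic summand of $L$ forces a nonempty fixed set to contain a surface of positive genus. In his survey, Edmonds poses the problem of extending their existence theorem to fixed sets containing spheres or surfaces of higher genus (\cite[Section 5.2.1]{survey}). We give such an extension for all odd primes.

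Our starting point is Lee's work on del Pezzo surfaces (\cite{lee}). Lee reads off the fixed set from the action on homology, using Smith theory and the $G$-signature theorem. On $\CP^2\#2\overline{\CP^2}$, every group that survives these tests is then realized by an equivariant connected sum. We show that for groups of odd prime order this pattern holds stably on every $M$, and that the stabilization can then be removed by surgery.

Fix an odd prime $p$ and $g\in\Mod(M)$ with $g^p=1$. Put $G=\Z/p\Z$, $\Lambda=\Z[G]$, $\zeta=e^{2\pi i/p}$ and $N=1+g+\dots+g^{p-1}$. By Reiner (\cite{reiner}), the $\Lambda$-module $L$ is a sum of $t$ trivial, $c$ cyclotomic and $r$ projective indecomposable summands. Over $R=\Z[\zeta,1/p]$, the module $L_R=L\otimes_\Lambda R$ is projective of rank $c+r$ and has the nonsingular hermitian form
\[
h(x,y)=\sum_{i=0}^{p-1}(x\cdot g^iy)\,\zeta^i .
\]
If $L_R$ is free, then $\det h\in R^\times$ is defined modulo $\Nm=\{v\bar v: v\in R^\times\}$. We write $\Sign(g,L)$ for the $g$-signature, $\sigma(M)$ for the signature and $\ks(M)$ for the Kirby--Siebenmann invariant.

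A \emph{fixed point datum} for $g$ consists of $m$ pairs $(a_i,b_i)$ and $n$ triples $(f_j,\gamma_j,k_j)$, with $m+n>0$. Here $a_i,b_i,k_j$ are units modulo $p$, the $\gamma_j\geq 0$ are integers, and the $f_j\in L$ are $g$-invariant and pairwise orthogonal. The datum is \emph{realized} if $g$ contains a locally linear homeomorphism of order $p$ whose fixed set consists of
\begin{itemize}
\item $m$ points with rotation angles $(2\pi a_i/p,\,2\pi b_i/p)$, and
\item $n$ connected oriented surfaces $F_j$ of class $f_j$, genus $\gamma_j$ and normal rotation angle $2\pi k_j/p$.
\end{itemize}
The datum is \emph{primitive} if $f_1,\dots,f_n$ are part of a basis of $L$. For a realized datum, this says that the complement of the fixed set has $H_1=0$. It is automatic when $n=0$. For $J\subseteq\{1,\dots,n\}$, put $f_J=\sum_{j\in J}f_j$.

\bigskip\noindent
{\bf Main results.} The first theorem solves Edmonds's problem for odd primes and primitive data.

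\begin{thm}[\bf Realization with fixed surfaces]\label{thm:main}
Every realized datum satisfies the following conditions.
\begin{enumerate}
\item \emph{(Smith theory)} We have $m+2n=t+2$ and $2\sum\gamma_j=c$. If $\sum x_jf_j\in NL$ with $x_j\in\Z$, then the residues $x_jk_j$ modulo $p$ are all equal, and they are zero if $m>0$.
\item \emph{($G$-signature)}
\[
\Sign(g,L)=-\sum_i\cot\frac{\pi a_i}{p}\cot\frac{\pi b_i}{p}+\sum_j (f_j\cdot f_j)\csc^2\frac{\pi k_j}{p}.
\]
\item \emph{(Torsion)} The module $L_R$ is free, and $\det h$ equals $\prod_i(\zeta^{a_i'}-1)(\zeta^{b_i'}-1)$ modulo $\pm\zeta^{\Z}\Nm$. Here $a'$ is the inverse of $a$ modulo $p$.
\item \emph{(Kervaire--Milnor)} If $f_J$ is characteristic and $\gamma_j=0$ for all $j\in J$, then $\ks(M)\equiv(f_J\cdot f_J-\sigma(M))/8 \pmod 2$.
\end{enumerate}
Conversely, every primitive datum satisfying (1)--(4) is realized, and the complement of the fixed set can be taken simply connected.
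\end{thm}

\begin{cor}[\bf Small primes]\label{cor:small}
If $p\le 19$, a primitive datum is realized if and only if it satisfies (1), (2) and (4).
\end{cor}

\begin{cor}[\bf Arbitrary data]\label{cor:stable}
Suppose that a datum, primitive or not, satisfies (1)--(3). Extend $g$ to $M\#np(S^2\times S^2)$ by permuting the new summands freely. This extension is represented by a locally linear homeomorphism of order $p$ whose fixed set has the prescribed rotation angles, genera and self-intersection numbers.
\end{cor}

The Nielsen realization problem itself does not ask for local linearity. Giving it up at one point removes all conditions on the signature and the determinant.

\begin{thm}[\bf One singular point]\label{thm:wild}
Let $g\in\Mod(M)$ have odd prime order $p$. Suppose that $L_R$ is free, which is automatic for $p\le19$, and that $t>0$ or $c=0$. Then $g$ is represented by a homeomorphism of order $p$ that is locally linear away from one point.
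\end{thm}

\begin{cor}[\bf K3 surfaces]\label{cor:k3}
Every topological mapping class of prime order $p\ge5$ of the K3 manifold is represented by a homeomorphism of order $p$.
\end{cor}

For general finite groups the answer is almost always negative, even with no regularity assumption on the action.

\begin{thm}[\bf Sections]\label{thm:section}
If $M$ is smoothable, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Homeo^+(M)\to\Mod(M)$ has a section;
\item[(b)] every finite subgroup of $\Mod(M)$ lifts to $\Homeo^+(M)$;
\item[(c)] $b_2(M)\le2$.
\end{enumerate}
\end{thm}

\begin{rmk}
The existence theorems leave out $p=2$, imprimitive data on $M$ itself, and the classes excluded in Theorem \ref{thm:wild}. A surface in a divisible class obeys further genus bounds even without a group action (see \cite{lw} for spheres). If $t=0<c$, there can be no isolated fixed point.
\end{rmk}

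\bigskip\noindent
{\bf Related work.} The case $n=0$ of Theorem \ref{thm:main} and Corollary \ref{cor:small} is due to Edmonds--Ewing (\cite{ee}), who introduced a torsion condition in a different form. Earlier, Edmonds (\cite{edmonds87}) constructed homologically trivial actions of odd prime order on every $M$. Both papers build equivariant handlebodies and cap them off at an isolated fixed point. Theorem \ref{thm:main} needs no such point. Solving a problem stably and then cancelling hyperbolic summands is the strategy of Lee--Wilczy\'nski (\cite{lw}) for embedded spheres. The singular point in Theorem \ref{thm:wild} is of the kind constructed by Kwasik--Vogel (\cite{kv}) and Freedman--Quinn (\cite{fq}).

Recent work on Nielsen realization in dimension $4$ mostly concerns diffeomorphisms. See \cite{bk,fl} for K3 surfaces, \cite{lee,llr} for del Pezzo surfaces, and \cite{ht,baraglia,pesikoff} for definite manifolds. The main obstruction in Theorem \ref{thm:section} adapts an argument of Lee (\cite[Section 4.2]{lee}): commuting symmetries permute the fixed spheres of an involution, which restricts their homology classes. Lee's argument uses the $G$-signature theorem. We replace that step by a mod $2$ argument valid for all homeomorphisms. For large $b_2$, the failure of (b) also follows from the rank bounds of Mann--Su (\cite{ms}).

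\bigskip\noindent
{\bf Outline of paper.} Section \ref{sec:tools} recalls the tools and proves the algebraic results. Section \ref{sec:section} proves Theorem \ref{thm:section} and uses only Subsection \ref{sec:fixed}. Section \ref{sec:real} derives the obstructions, constructs the actions and proves the remaining statements.

\section{Periodic maps and their lattices}\label{sec:tools}

This section compares an arbitrary lattice with the lattice of a model action. The main result is Proposition \ref{prop:embed}.

\subsection{Fixed sets and equivariant connected sums}\label{sec:fixed}

The numbers $t$ and $c$ are also defined for the prime $2$. The next result holds for every prime and does not require local linearity (see also \cite[Chapter VII]{bredon} and \cite{kws}).

\begin{prop}[{Smith theory; Edmonds, \cite[Proposition 2.4]{edmonds89}}]\label{prop:smith}
Let an orientation-preserving homeomorphism of $M$ of prime order $q$ have nonempty fixed set $F$, as it must if $t+2\ne c$. Then $F$ is a finite disjoint union of points and closed surfaces. Its mod $q$ Betti numbers satisfy $\beta_1=c$ and $\beta_0+\beta_2=t+2$.
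\end{prop}

Two actions can be glued at fixed points whose tangent representations are related by an orientation-reversing isomorphism. More generally, an action of a point stabilizer can be attached along the whole orbit of the point. These are the \emph{equivariant connected sums} of \cite[Section 2.2]{lee}. Attaching a manifold with intersection form $Q$ along a free $G$-orbit adds $\Lambda Q:=\Lambda\otimes Q$ to the intersection form. We write $\mathsf H$ for the form of $S^2\times S^2$.

\subsection{Tate cohomology}

We also write $g$ for the generator of $G$. A \emph{lattice} is a $\Lambda$-module that is free of finite rank over $\Z$, or the localization of one at $p$. A \emph{$G$-form} is a lattice over $\Z$ with an invariant unimodular symmetric form. It carries the hermitian form $h_\Lambda(x,y)=\sum(x\cdot g^iy)g^i$. Let $\epsilon:\Lambda\to\Z$ be the augmentation.

For a lattice $A$, the Tate cohomology groups $\Ht^0(A)=A^G/NA$ and $\Ht^1(A)$ are $\F_p$-vector spaces of dimensions $t$ and $c$. Let $\Ht(A)$ be their graded sum. Cup product pairs $\Ht^i(A)$ perfectly with $\Ht^i(A^*)$, with values in $\Ht^{2i}(\Z)=\F_p$ (\cite[Chapter VI]{brown}). An invariant symmetric form on $A$ therefore induces a symmetric form on $\Ht^0(A)$, namely its reduction modulo $p$, and an alternating form on $\Ht^1(A)$. For a $G$-form both are nondegenerate, so $c$ is even.

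Call a $G$-map \emph{null} if it is the norm $N\theta=\sum g^i\theta g^{-i}$ of a linear map $\theta$. Equivalently, it factors through a free module. A bilinear form is null if its adjoint is. Note that $p$ times any $G$-map is null.

\begin{lem}\label{lem:tate}
Let $A$ and $B$ be lattices.
\begin{enumerate}
\item Every graded linear map $\Ht(A)\to\Ht(B)$ is induced by a $G$-map. A $G$-map induces zero if and only if it is null.
\item An injective $G$-map $i:A\to B$ splits if its cokernel is torsion-free and it is injective on $\Ht$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) says that $\Ht^0(\operatorname{Hom}(A,B))$ maps bijectively to the space of graded maps. Both sides are additive and unchanged by localization at $p$. By Reiner's theorem it suffices to check this for $A,B\in\{\Z,\Z[\zeta],\Lambda\}$. If $A=B\neq\Lambda$, both sides are $\F_p$, generated by the identity. Otherwise both vanish.

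For (2), choose a $G$-map $\rho:B\to A$ such that $\rho i$ induces the identity. Then $1-\rho i=N\theta$ for some $\theta$. Extend $\theta$ to a linear map $\theta':B\to A$. The map $\rho+N\theta'$ is an equivariant retraction.
\end{proof}

\subsection{Determinants and free forms}

Let $L$ be a $G$-form with $L_R$ free, and let $s=\pm1$ be the sign of the determinant of $L^G$. Define
\[
\delta(L)=s\det h\in R^\times/\Nm .
\]
This invariant is real and multiplicative under orthogonal sums. For every unimodular $Q$ we have $\delta(\Lambda Q)=1$ and $\Sign(g,\Lambda Q)=0$.

\begin{lem}\label{lem:det}
Let $L$ and $L_0$ be $G$-forms that are free over $R$ after tensoring and have the same $t$, $c$ and $g$-signature.
\begin{enumerate}
\item The ratio $\delta(L)/\delta(L_0)$ is totally positive.
\item If $\delta(L)=\delta(L_0)$, then $\Ht(L)$ and $\Ht(L_0)$ are isometric.
\end{enumerate}
\end{lem}
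\begin{proof}
Let $\sigma_k$ be the signature of the $\zeta^k$-eigenspace of $g$. The sum $\Sign(g,L)=\sum\sigma_k\zeta^k$ determines all differences $\sigma_k-\sigma_0$. The eigenspaces have dimension $t+r$ for $k=0$ and $c+r$ otherwise. Under $\zeta\mapsto\zeta^k$, the sign of $\delta(L)$ is thus $(-1)^{(t-c+\sigma_k-\sigma_0)/2}$. This proves (1).

For (2), we only need to compare the discriminants of $\Ht^0$. Over the $p$-adic integers the Krull--Schmidt theorem holds, and the three indecomposable lattices are self-dual. So the form is nonsingular on each isotypic summand. Taking orthogonal complements gives $L\otimes\Z_p=T\perp C\perp P$, with $T$ trivial, $C$ cyclotomic and $P$ free. Here $\Ht^0(L)=T/pT$.

Let $D$ be the determinant of $h_\Lambda$ on $P$. Up to squares of $p$-adic units, $\det L^G=\det T\cdot p^r\epsilon(D)$. Since $L^G$ is unimodular away from $p$, we also have $\det L^G=sp^r$. Hence $\det T=s\epsilon(D)$ up to squares.

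On $C$, the form $h_\Lambda$ is a perfect pairing with values in the augmentation ideal. The matrix of $h$ on $C$ is therefore $(\zeta-\zeta^{-1})B$, with $B$ skew-hermitian and invertible over $\Z_p[\zeta]$. Modulo $1-\zeta$, the matrix $B$ is alternating, so $\det B$ is a square. Up to norms $v\bar v$ with $v\in\Q_p(\zeta)^\times$, we obtain
\[
\delta(L)=(\zeta-\zeta^{-1})^c\,u,\qquad u=sD(\zeta)\det B ,
\]
and the residue of the unit $u$ is the discriminant of $\Ht^0(L)$. A unit of the form $v\bar v$ has square residue, which proves (2).
\end{proof}

We use the following computation (\cite{bak}, \cite[Section 13A]{wall}): the multisignature is injective on $L_0^s(\Lambda)$. Since $SK_1(\Lambda)=0$, this means that an even free $G$-form with $\det h_\Lambda=\pm1$ and all $\sigma_k=0$ is stably hyperbolic. We also use that a lattice $\Phi$ with $t=c=0$ is free if $\Phi_R$ is stably free. This follows from \cite{reiner}, because $R$ and $\Z[\zeta]$ have the same class group.

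\begin{lem}\label{lem:free}
Let $\Phi$ be a free $G$-form with $\Sign(g,\Phi)=0$ and $\delta(\Phi)=1$. Then $\Phi\oplus\Lambda Q_1\cong\Lambda Q_2$ for some unimodular forms $Q_1,Q_2$. They can be taken even if $\Phi$ is even.
\end{lem}
\begin{proof}
Give $Q=\Phi\otimes_\Lambda\Z$ the unimodular form $\epsilon h_\Lambda$. Since $p$ is odd, a vector of $\Phi$ and its image in $Q$ have squares of the same parity.

Suppose first that $\Phi$ is even, and let $D=\det h_\Lambda$. Then $\epsilon(D)=s$ and $sD(\zeta)=v\bar v$ with $v\in R^\times$. As $D(\zeta)$ is a unit of $\Z[\zeta]$, so is $v$. Modulo $1-\zeta$ we have $v^2\equiv1$, so $v\equiv\pm1$. Thus $v$ lifts to a unit $V\in\Lambda$, and $V\bar V=sD$. After rescaling a basis vector, $D=\pm1$. All $\sigma_k(\Phi)$ equal the signature of $Q$, so $\Phi\oplus\Lambda(-Q)$ is stably hyperbolic, as required.

In general, add forms $\Lambda\langle\pm1\rangle$ until $Q\cong\langle1\rangle\oplus\mathsf H^k$. Lift a generator of $\langle1\rangle$ to $u\in\Phi$. Then $h_\Lambda(u,u)=1+\alpha+\bar\alpha$ with $\epsilon(\alpha)=0$. Add a summand $\Lambda\mathsf H$ with standard basis $e,e'$, and put
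\[
u'=u+(1-N)e-\alpha e' .
\]
Since $N\alpha=0$, we get $h_\Lambda(u',u')=1$. The image of $u'$ in $Q\oplus\mathsf H$ is characteristic, so the orthogonal complement of $\Lambda u'$ is even. Apply the first case to this complement.
\end{proof}

\subsection{Forms with marked classes}

Let $f_1,\dots,f_n$ be invariant vectors in a $G$-form $L$ that are part of a basis, and let $U$ be their span. Exactly one of the following holds.
\begin{itemize}
\item \emph{The even case:} $f_J$ is characteristic for some $J$, possibly empty. Then $U^\perp$ is even.
\item \emph{The odd case:} $U^\perp$ contains a vector $v$ of odd square.
\end{itemize}

\begin{lem}\label{lem:odd}
In the odd case there is an equivariant isometry $L\oplus\Lambda\langle1,-1\rangle\cong L\oplus\Lambda\mathsf H$ fixing every $f_j$.
\end{lem}
\begin{proof}
Choose a basis $x,y$ of $\Lambda\langle1,-1\rangle$ with $h_\Lambda(x,x)=0$ and $h_\Lambda(x,y)=h_\Lambda(y,y)=1$. Write $1+h_\Lambda(v,v)=\beta+\bar\beta$. Then $x$ and $y+v-\beta x$ span a copy of $\Lambda\mathsf H$. The map $z\mapsto z-h_\Lambda(z,v)x$ is an isometry from $L$ onto its orthogonal complement, and it fixes each $f_j$.
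\end{proof}

\begin{prop}\label{prop:embed}
Let $L_0$ be a second $G$-form, with invariant vectors $f_1^0,\dots,f_n^0$ that are part of a basis and have the same Gram matrix as the $f_j$. Assume that:
\begin{enumerate}
\item[(i)] some graded isometry $\alpha:\Ht(L_0)\to\Ht(L)$ sends each $f_j^0$ to $f_j$;
\item[(ii)] the $f_j$ span a subspace of dimension at least $n-1$ in $\Ht^0(L)$;
\item[(iii)] $f_J^0$ is characteristic whenever $f_J$ is;
\item[(iv)] $L_R$ and $(L_0)_R$ are free.
\end{enumerate}
Then there are a free $G$-form $\Phi$ and an equivariant isometry
\[
L_0\oplus\Phi\cong L\oplus\Lambda\mathsf H^k
\]
sending each $f_j^0$ to $f_j$. In the even case, $\Phi$ is even.
\end{prop}
\begin{proof}
Let $U_0$ be the span of the $f_j^0$, and put $A=L_0/U_0$. Call a linear map $\phi:L_0\to L$ \emph{adapted} if $\phi(f_j^0)=f_j$ and $\phi(x)\cdot f_j=x\cdot f_j^0$ for all $j$ and $x$. The \emph{defect}
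\[
d(x,y)=x\cdot y-\phi(x)\cdot\phi(y)
\]
of an adapted map descends to $A$. We find an adapted $G$-map whose defect is null and even on $A$, and then absorb the defect in a hyperbolic form.

\emph{Step 1: a solution at $p$.} In this step everything is localized at $p$. By (ii), the module $U$ has a basis consisting of $n-\ell$ vectors that are independent in $\Ht^0(L)$ and $\ell\le1$ vectors of the form $Nu$. These vectors and $u$ define a $G$-map
\[
i:S=\Z^{n-\ell}\oplus\Lambda^\ell\to L,\qquad i(S^G)=U .
\]
By (i), the corresponding basis of $U_0$ defines $i_0:S\to L_0$ in the same way. Both maps are injective on $(S/pS)^G$, because $U$ and $U_0$ are primitive. Every nonzero submodule of $S/pS$ contains a nonzero invariant vector, so both maps are injective modulo $p$. They are also injective on $\Ht$, so they split by Lemma \ref{lem:tate}. Write $L_0=i_0S\oplus B$, and let $\rho$ be an equivariant section of the adjoint $i^*:L\to S^*$.

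Choose a $G$-map $\phi_0$ inducing $\alpha$. Since $\alpha$ is an isometry and $\alpha i_0=i$ on $\Ht(S)$, the map $i_0^*-i^*\phi_0$ is null. Define
\[
\phi=i\,i_0^{-1}\ \text{ on } i_0S,\qquad \phi=\phi_0+\rho\,(i_0^*-i^*\phi_0)\ \text{ on } B .
\]
Then $\phi$ induces $\alpha$, and $d(i_0S,B)=0$. For $x\in U_0$ and $y\in i_0S$ we have $p\,d(x,y)=d(x,Ny)=0$, because the Gram matrices agree. Hence $\phi$ is adapted.

The splitting $A=(\Lambda/N)^\ell\oplus B$ is orthogonal for $d$. The form $d$ induces zero on $\Ht(B)$, because $\alpha$ is an isometry. It also induces zero on $\Ht(\Lambda/N)$, which is one-dimensional and lies in degree $1$, where the induced form is alternating. So $d$ is null on $A$.

\emph{Step 2: an integral solution.} There is an integral adapted map $\theta$, not necessarily equivariant. Indeed, it is prescribed on $U_0$, and it can be chosen on a complement because $x\mapsto(x\cdot f_j)_j$ maps $L$ onto $\Z^n$. Pick an integer $q\equiv1\pmod{p^2}$ such that $q\phi$ is integral. Replace $\phi$ by
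\[
q\phi+\frac{1-q}{p}\,N\theta .
\]
This is an integral adapted $G$-map congruent to $\phi$ modulo $p$. The defect changes by $p$ times an invariant form on $A$, so it is still null.

\emph{Step 3: parity.} In the even case, (iii) gives $d(x,x)\equiv x\cdot f_J^0-\phi(x)\cdot f_J=0\pmod2$. In the odd case, lift the invariant homomorphism $x\mapsto d(x,x)\bmod2$ to $\lambda:A\to\Z$. Add to $\phi$ the map
\[
x\mapsto p\sum_i\lambda(g^{-i}x)\,g^iv .
\]
The result is adapted and unchanged modulo $p$. The square of $\phi(x)$ changes by $d(x,x)$ modulo $2$, so the new defect is even.

\emph{Step 4: the embedding.} Since $d$ is even, $d=\eta+\eta^T$ for some bilinear form $\eta$ on $A$. The form $\psi=N\eta-\frac{p-1}{2}d$ is null and satisfies $\psi+\psi^T=d$. Factoring it through a free module $P=\Lambda^k$ gives $G$-maps $j:A\to P$ and $j':A\to P^*$ with $\psi(x,y)=\langle j'y,jx\rangle$. Then
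\[
x\mapsto(\phi x,\,jx,\,j'x)\in L\oplus(P\oplus P^*)=L\oplus\Lambda\mathsf H^k
\]
is an isometric embedding of $L_0$ that sends $f_j^0$ to $f_j$. It has an orthogonal complement $\Phi$, since $L_0$ is unimodular. By (i) and (iv), $\Phi$ has $t=c=0$ and $\Phi_R$ is stably free, so $\Phi$ is free. In the even case, $\Phi$ is orthogonal to the characteristic vector $f_J$, so it is even.
\end{proof}

\section{Sections of $\Homeo^+(M)\to\Mod(M)$}\label{sec:section}

In this section we prove Theorem \ref{thm:section}. The actions are not assumed to be locally linear.

\begin{lem}\label{lem:spheres}
Let $L=L_1\oplus\dots\oplus L_s$ be an orthogonal splitting, and let $\tau\in\Mod(M)$ be an involution preserving each summand. Suppose that $\tau$ has $c=0$ and $t+2<2s$, and that each $L_i$ contains a vector $x_i$ with $x_i\cdot\tau x_i$ odd. Then the finite group generated by $\tau$ and the sign changes of the summands does not lift to $\Homeo^+(M)$.
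\end{lem}
\begin{proof}
Suppose that it lifts. By Proposition \ref{prop:smith}, the fixed set of $\tau$ consists of points and fewer than $s$ spheres. By \cite[Theorem VII.7.4]{bredon}, a class $a\in H^2(M;\F_2)$ with $a\cup\tau^*a\ne0$ restricts nontrivially to the fixed set. So each $x_i$ pairs nontrivially with some fixed sphere.

Define the \emph{support} of a fixed sphere to be the set of $i$ for which its class has nonzero $L_i$-component. We have shown that the supports cover $\{1,\dots,s\}$. The sign changes commute with $\tau$, so they permute the fixed spheres, preserving supports. If a sphere has support of size $k\ge1$, its orbit represents $2^{k-1}\ge k$ distinct classes up to sign. Summing over orbits gives at least $s$ spheres, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:section}]
Clearly (a) implies (b). To prove that (b) implies (c), let $b=b_2(M)\ge3$. There are three cases.
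\begin{enumerate}
\item If $L$ is odd and indefinite, it is a sum of $\mathsf H$ and $b-2$ forms $\langle\pm1\rangle$. Let $\tau$ exchange the standard generators of $\mathsf H$ and fix the other summands. Then $c=0$, $t=b-2$ and $s=b-1$, so Lemma \ref{lem:spheres} applies.

\item If $L$ is even and indefinite, it is a sum of $s\ge2$ copies of $\mathsf H$ and $\pm E_8$. Define $\tau$ on each $\mathsf H$ as before. On $E_8$, take the product of the reflections in four pairwise orthogonal simple roots $\alpha_1,\dots,\alpha_4$. These are part of a basis, so $1-\tau$ maps $E_8$ onto their span. Hence $c=0$, $r=4$ and $t=0$ on this summand. Also $x\cdot\tau x\equiv x\cdot\sum\alpha_i\pmod 2$ is odd for some $x$. Lemma \ref{lem:spheres} applies again.

\item If $L$ is definite, it is diagonal by Donaldson (\cite{donaldson}), and $\Mod(M)$ is the finite group of signed permutations. Suppose that it lifts. By Proposition \ref{prop:smith}, the central element $-1$ fixes a connected surface $F$ with $\beta_1(F)=b$, and the whole group acts on $F$.

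An involution fixing $F$ pointwise has $c\ge b$, so it is $-1$. Every noncentral normal subgroup contains a sign change other than $\pm1$: if it contains a nondiagonal element, take a commutator with a suitable coordinate reflection. Thus $\Mod(M)/\{\pm1\}$, of order $2^{b-1}b!$, acts faithfully on $F$. For $b\ge4$, this exceeds the Hurwitz bound $84|\chi(F)|=84(b-2)$. For $b=3$ we have $F=\#3\mathbb{RP}^2$. A finite group acting faithfully on $F$ embeds in its mapping class group $\GL_2(\Z)$ (\cite{bc}), so it cannot have order $24$.
\end{enumerate}

Finally, assume (c). Up to orientation, $M$ is homeomorphic to $S^4$, $\CP^2$, $S^2\times S^2$, $\CP^2\#\overline{\CP^2}$ or $\CP^2\#\CP^2$. The first case is trivial, and the next three are \cite[Proposition 3.1]{lee}.

In the last case, $D=\Mod(M)$ is dihedral of order $8$. Let $V\cong(\Z/2\Z)^2$ be its diagonal subgroup and $\chi$ the character with kernel $V$. Then $D$ acts on the unit sphere $S^4$ of $(L\otimes\R)\oplus\det\oplus\chi\oplus\chi$, preserving orientation. A unit vector in $\chi\oplus\chi$ has stabilizer $V$ and regular tangent representation. Let the two coordinate reflections in $V$ act on $\CP^2$ by complex conjugation and by $[X:Y:Z]\mapsto[-X:Y:Z]$. The tangent representation at $[0:0:1]$ is also regular, and it has an orientation-reversing automorphism. The equivariant connected sum $S^4\#(D\times_V\CP^2)$ therefore exists. It induces the signed permutation representation on $H_2$, so it gives a section.
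\end{proof}

\section{The realization problem for groups of odd prime order}\label{sec:real}

We first derive the obstructions. We then build a model with the right fixed set and correct its homology without changing the fixed set.

\subsection{Necessary conditions}

We use the following form of Rochlin's theorem (\cite{fk,kt}). If a closed, oriented, locally flat surface $F\subset M$ represents a characteristic class, then
\begin{equation}\label{eq:fk}
\ks(M)\equiv\frac{F\cdot F-\sigma(M)}{8}+\Arf(F)\pmod2 .
\end{equation}
Here $\Arf(F)$ is the Arf invariant of a quadratic form on $H_1(F;\F_2)$. To define that form, one takes the spin structure on $M-F$ that extends across no component of $F$. The form depends only on its restriction to the normal circle bundle. Changing this restriction by the pullback of $a\in H^1(F;\F_2)$ adds $a$ to the quadratic form.

\begin{prop}\label{prop:nec}
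Every realized datum satisfies conditions (1)--(4) of Theorem \ref{thm:main}.
\end{prop}
\begin{proof}
The images of the fixed surfaces in $M/G$ are locally flat, so they have normal bundles (\cite[Section 9.3]{fq}). Hence the fixed set has an invariant neighborhood $\nu$ consisting of disks and disk bundles with linear actions. Condition (2) is the $G$-signature theorem for such actions (\cite[Section 14B]{wall}). Condition (4) follows from \eqref{eq:fk}. The two equations in (1) are Proposition \ref{prop:smith}.

Suppose that $\sum x_jf_j=Ny$, and let $E$ be a line bundle dual to $y$. The line bundle dual to $Ny$ has two equivariant structures. The one on $\bigotimes_i(g^i)^*E$ has weight $0$ at every fixed point. The one built from $\nu$ has weight $x_jk_j$ along $F_j$ and weight $0$ at the isolated points. Their ratio is given by a function $e^{2\pi i\theta}$ with $\theta:M\to\R$, since $M$ is simply connected. The function $\sum_i\theta\circ g^i$ is a constant integer $\kappa$, so the weights differ by $\kappa$ at every fixed point. This proves (1).

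For (3), let $X=(M-\operatorname{int}\nu)/G$. The ring $R$ is flat over $\Lambda$, and $G$ acts trivially on the homology of $\nu$ and $\partial\nu$. So, with twisted coefficients in $R$, the boundary $\partial X$ is acyclic and the homology of $X$ is $L_R$, concentrated in degree $2$. Since $X$ has the homotopy type of a finite complex, $L_R$ is stably free, hence free.

Choose a basis of $L_R$, and let $\Delta$ denote Reidemeister torsion in $R^\times/{\pm\zeta^{\Z}}$. Poincar\'e duality for compact topological manifolds is a simple equivalence (\cite[Essay III]{kirbysiebenmann}). Multiplicativity and duality of torsion (\cite{milnor}) therefore give
\[
\Delta(\partial X)=\Delta(X)\,\Delta(X,\partial X)^{-1}=\Delta(X)\,\overline{\Delta(X)}\,(\det h)^{\pm1}.
\]
Up to inversion, the $i$th lens space in $\partial X$ has torsion $(\zeta^{a_i'}-1)(\zeta^{b_i'}-1)$, and the circle bundle over $F_j$ has torsion $(\zeta^{k_j'}-1)^{2-2\gamma_j}$. The square of each $\zeta^k-1\neq0$ lies in $\pm\zeta^{\Z}\Nm$. So inversions and circle bundles do not matter, and (3) follows.
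\end{proof}

\subsection{Models and cancellation}

\begin{lem}\label{lem:model}
Let pairs $(a_i,b_i)$ and triples $(e_j,\gamma_j,k_j)$ be given, with $e_j\in\Z$ and
\begin{equation}\label{eq:cf}
\sum_i\frac1{a_ib_i}\equiv\sum_j\frac{e_j}{k_j^2}\pmod p .
\end{equation}
There is a smooth $G$-action on a closed, simply connected $4$-manifold $M_0$ whose fixed set has these rotation angles, genera and self-intersection numbers $e_j$, and has simply connected complement. In particular, the classes $f_j^0$ of the fixed surfaces are part of a basis.

If $e_j$ is even for all $j\notin J$, we can also arrange that $f_J^0$ is characteristic. If moreover $\gamma_j>0$ for some $j\in J$, we can prescribe the Arf invariant of $\bigcup_{j\in J}F_j$.
\end{lem}
\begin{proof}
Let $\nu$ be the prescribed union of linear disks and disk bundles, and let $Y=\partial\nu/G$. We compute the class of $Y$ in $\Omega_3(BG)=H_3(G)=\Z/p\Z$, taking the lens space of type $(1,1)$ as the generator. The map $(z,w)\mapsto(z^a,w^b)$ shows that the lens space of type $(a,b)$ has class $1/(ab)$. A circle bundle of Euler number $e$ and weight $k$ is pulled back from the Hopf bundle by a map of degree $e$. The action $[X:Y:Z]\mapsto[X:Y:\zeta^kZ]$ on $\CP^2$ then shows that its class is $-e/k^2$.

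By \eqref{eq:cf}, $Y$ bounds a $4$-manifold over $BG$. After surgeries on points and circles, this manifold is connected and has fundamental group $G$. Gluing its universal cover to $\nu$ gives $M_0$.

For the second assertion, choose a spin structure on $\partial\nu$ that extends over the $j$th disk bundle if $j\notin J$, and does not extend over its fibers if $j\in J$. The first kind exists because $e_j$ is even. The second is obtained from a spin structure on $F_j$ and the vector field along the circle fibers. This spin structure is $G$-invariant, because $g$ is isotopic to the identity on $\partial\nu$. It descends to $Y$ since $p$ is odd. As $\Omega_3^{\mathrm{Spin}}(BG)=H_3(G)$, the construction can be carried out with spin manifolds. Then $w_2(M_0)$ is dual to $f_J^0$. Finally, varying the spin structure over a surface of positive genus gives both Arf invariants.
\end{proof}

\begin{lem}\label{lem:cancel}
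Let $G$ act on a closed, simply connected $4$-manifold $M_1$, freely on an invariant, compact, simply connected $4$-dimensional submanifold $W$. Suppose that $H_2(M_1)\cong L\oplus\Lambda\mathsf H^k$ as $G$-forms, with the second summand in the image of $H_2(W)$. Then equivariant surgery on framed $2$-spheres in $W$ gives a simply connected manifold $M'$ with $G$-form $L$ and $\ks(M')=\ks(M_1)$. The surgered $W$ is simply connected.
\end{lem}
\begin{proof}
Lift a hyperbolic basis $e_i,e_i'$ to $H_2(W)=\pi_2(W/G)$. The equivariant intersection form of the lifts is $h_\Lambda$. They have even squares, so they are represented by framed immersed spheres. Their self-intersection numbers $\mu$ satisfy $\mu+\bar\mu=0$, so $\mu=0$ in $\Lambda/\{a-\bar a\}$.

Since $\pi_1(W/G)=G$ is finite, the sphere embedding theorem applies (\cite[Section 5.1]{fq}, \cite{prt}). It represents the $e_i$ by disjoint, framed, locally flat spheres with geometrically dual immersed spheres. Surgery on them preserves the fundamental group. Upstairs, it replaces the form by $E^\perp/E=L$, where $E=\bigoplus\Lambda e_i$. The invariant $\ks$ is unchanged because it is a bordism invariant.
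\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:nec}. Take a primitive datum satisfying (1)--(4), and put $e_j=f_j\cdot f_j$.

\emph{Step 1: the model.} Condition (2) says that
\[
\Sign(g,L)=\sum_i\frac{(\zeta^{a_i}+1)(\zeta^{b_i}+1)}{(\zeta^{a_i}-1)(\zeta^{b_i}-1)}-\sum_j\frac{4e_j\zeta^{k_j}}{(\zeta^{k_j}-1)^2}.
\]
The left side lies in $\Z[\zeta]$. Multiplying by $(\zeta-1)^2$ and reducing modulo $\zeta-1$ gives \eqref{eq:cf}. Let $M_0$ be given by Lemma \ref{lem:model}, and put $L_0=H_2(M_0)$.

In the even case, $e_j\equiv f_j\cdot f_J=0\pmod 2$ for $j\notin J$. So we may take $f_J^0$ characteristic, with
\begin{equation}\label{eq:arf}
\Arf\Big(\bigcup_{j\in J}F_j\Big)\equiv\ks(M)+\frac{f_J\cdot f_J-\sigma(M)}8\pmod2 .
\end{equation}
If all these surfaces are spheres, \eqref{eq:arf} is condition (4).

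\emph{Step 2: comparing the lattices.} By Proposition \ref{prop:nec}, $L_0$ also satisfies (1)--(3). Thus $L$ and $L_0$ have the same $t$, $c$ and $g$-signature, and $\delta(L)/\delta(L_0)\in\pm\zeta^{\Z}\Nm$. This ratio is positive by Lemma \ref{lem:det}(1), so $\delta(L)=\delta(L_0)$. By Lemma \ref{lem:det}(2), $\Ht(L)$ and $\Ht(L_0)$ are isometric.

We claim that the $f_j$ and the $f_j^0$ satisfy the same linear relations in $\Ht^0$. By (1), there are none if $m>0$. If $m=0$, the only possible relation is $\sum k_j^{-1}f_j=0$, up to scale. When it holds, pairing with $f_j$ shows that $p$ divides every $e_j$. Conversely, if $p$ divides every $e_j$, the $f_j$ span a totally isotropic subspace of a nondegenerate space of dimension $t=2n-2$. They are then dependent. The same reasoning applies to the $f_j^0$, which proves the claim.

By Witt's extension theorem, some isometry $\Ht(L_0)\to\Ht(L)$ sends each $f_j^0$ to $f_j$. Proposition \ref{prop:embed} now gives $L_0\oplus\Phi\cong L\oplus\Lambda\mathsf H^k$, where $\Phi$ is free, $\Sign(g,\Phi)=0$ and $\delta(\Phi)=1$.

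Take $Q_1,Q_2$ from Lemma \ref{lem:free}, and add $\Lambda(Q_1\oplus-Q_1)$ to both sides. In the even case, $Q_1\oplus-Q_1$ is a sum of copies of $\mathsf H$. In the odd case, add $\Lambda\langle1,-1\rangle$ as well, diagonalize, and apply Lemma \ref{lem:odd} repeatedly. We obtain an equivariant isometry
\begin{equation}\label{eq:stable}
L_0\oplus\Lambda Q\cong L\oplus\Lambda\mathsf H^l,\qquad f_j^0\mapsto f_j ,
\end{equation}
where $Q$ is even in the even case and odd in the odd case.

\emph{Step 3: the action.} By Freedman (\cite{freedman}, \cite[Section 10.1]{fq}), there is a closed, simply connected $M_Q$ with form $Q$. In the odd case we choose it with $\ks(M_Q)=\ks(M)$. The equivariant connected sum $M_1=M_0\#pM_Q$ along a free orbit realizes the left side of \eqref{eq:stable}.

The exterior $W$ of the fixed set in $M_1$ is simply connected. The image of $H_2(W)$ is the orthogonal complement of the $f_j$, which contains $\Lambda\mathsf H^l$. Lemma \ref{lem:cancel} gives a locally linear action on a manifold $M'$ with $G$-form $L$ and the required fixed set.

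We have $\ks(M')=\ks(M)$. In the odd case this holds because $p$ is odd. In the even case, the connected sums and surgeries do not change the spin structure near $\bigcup_{j\in J}F_j$, so it follows from \eqref{eq:fk} and \eqref{eq:arf}. By Freedman's classification, the isometry $H_2(M')\cong L$ is induced by a homeomorphism $M'\to M$. Transporting the action to $M$ realizes the datum.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
Condition (3) was used only to know that $L_R$ is free and $\delta(L)=\delta(L_0)$. For $p\le19$, the field $\Q(\zeta)$ has class number one, so $L_R$ is free. Its real subfield has no quadratic extension unramified at all finite primes, since one would give an unramified quadratic extension of $\Q(\zeta)$. So the narrow class number of the real subfield is odd, and its totally positive units are squares. By Lemma \ref{lem:det}(1), the ratio $\delta(L)/\delta(L_0)$ is such a unit times a power of $(1-\zeta)(1-\zeta^{-1})$. It therefore lies in $\Nm$.
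\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
Let $u_j$ be a standard basis vector of the $j$th new summand $\Lambda\mathsf H$. Replace $f_j$ by $f_j+Nu_j$. The new classes are part of a basis and have the same Gram matrix and the same images in $\Ht^0$. So (1)--(3) still hold. No nonempty sum of the new classes is characteristic, and (4) holds for $J=\emptyset$ by \eqref{eq:fk}. Apply Theorem \ref{thm:main}.
\end{proof}

\subsection{Actions with one singular point}

Without conditions (2) and (3), the form $\Phi$ need not come from a connected sum along a free orbit. It can still be inserted at an isolated fixed point. The next lemma combines constructions from \cite{ee}, \cite{kv} and \cite[Section 11.1]{fq}.

\begin{lem}\label{lem:insert}
Let $\Phi$ be a free $G$-form. Every free linear action on $S^3$ extends over a compact, simply connected $4$-manifold with boundary $S^3$ and $G$-form $\Phi$, freely away from one point. This manifold is the union of a contractible piece and a simply connected piece with free action, which contains $S^3$ and carries $H_2$.
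\end{lem}
\begin{proof}
Start with an unlink in a ball in $S^3/G$. Change crossings along arcs representing suitable elements of $G$, and choose framings, so that the equivariant linking matrix is that of $\Phi$. Attach $2$-handles to $S^3\times[0,1]$ along the preimage of this link. The new boundary is a homology sphere $\Sigma$ with a free action.

The plus construction (\cite[Section 11.1]{fq}), applied to $(\Sigma/G)\times[0,1]$ and the perfect subgroup $\pi_1(\Sigma)$, gives a cobordism with fundamental group $G$. Its universal cover is a simply connected homology cobordism from $\Sigma$ to itself with a free action. Stack infinitely many copies end to end and add a point at infinity. This is Freedman's construction of a contractible manifold bounded by $\Sigma$ (\cite[Theorem 1.4$'$]{freedman}), and the action extends by fixing the added point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wild}]
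We first choose a model $M_0$ with an isolated fixed point to which Proposition \ref{prop:embed} applies. If $t=c=0$, take a linear action on $S^4$ with two fixed points, and mark no classes.

Suppose that $t>0$. We choose an orthogonal basis $x_1,\dots,x_t$ of $\Ht^0(L)$ and mark one primitive vector $f\in L^G$ representing $\sum x_i$. If $L^G$ has rank at least $2$, any vector modulo $2p$ that is nonzero modulo both $2$ and $p$ has a primitive lift. So $f$ exists for any basis, and we can take it not to be characteristic. If $L^G$ has rank $1$, let $f$ be a generator and $x_1$ its class. In that case $t=1$ and $r=0$, so $c>0$ because $g\ne1$.

Choose integers $e_i\equiv x_i\cdot x_i\pmod p$ with $\sum e_i=f\cdot f$ and $e_2,\dots,e_t$ even. For each $i$, Lemma \ref{lem:model} gives an action with one fixed point of type $(1,e_i')$ and one fixed surface of weight $1$ and self-intersection $e_i$. Give the first surface genus $c/2$ and the others genus $0$. If $L$ is even, take all these models spin. If $f$ is characteristic, then $t=1$ and $c>0$, and we take the surface characteristic and satisfying \eqref{eq:arf}.

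Let $M_0$ be the equivariant connected sum of these models at points of their fixed surfaces. The complement of its fixed set is simply connected. By Proposition \ref{prop:smith}, $\Ht^0$ of each summand is a line, spanned by the class of its fixed surface. Hence $\Ht(H_2(M_0))$ is isometric to $\Ht(L)$, with the single fixed surface of $M_0$ corresponding to $f$.

In all cases, Proposition \ref{prop:embed} gives $H_2(M_0)\oplus\Phi\cong L\oplus\Lambda\mathsf H^k$. Replace a disk about an isolated fixed point of $M_0$ by the manifold of Lemma \ref{lem:insert}. In the odd case, also attach along a free orbit a manifold with form $\langle1,-1\rangle$, chosen to make the total Kirby--Siebenmann invariant equal to $\ks(M)$, and apply Lemma \ref{lem:odd}. Now finish as in Step 3 of the proof of Theorem \ref{thm:main}, taking $W$ to be the exterior of the fixed set and the contractible piece.
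\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:k3}]
We have $22=t+(p-1)c+pr$, with $c$ even and $c+r>0$. This forces $p\le19$. If $t=0<c$, then $22-pr$ is a positive multiple of $2(p-1)$. That is impossible for $p\ge13$ by size, and for $p=5,7,11$ by inspection. So Theorem \ref{thm:wild} applies.
\end{proof}

\end{document}
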